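# On the Spectral Expansion of the Multidimensional Schrödinger Operator with a Complex Periodic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the expansion in Bloch functions for the operator $-\Delta+q$ in $L_2(\mathbb R^d)$. The dimension and the lattice are arbitrary, and $q$ is any complex-valued periodic function of a Gevrey class, for example any trigonometric polynomial. The expansion is a series with finite parentheses, and it converges unconditionally for every $f\in L_2(\mathbb R^d)$. We also determine the lattices for which, for all such $q$ and almost all quasimomenta, the Bloch functions form a Riesz basis without parentheses. They are exactly the rational lattices.

Key Words: periodic Schrödinger operator, non-self-adjoint operator, Riesz basis, spectral expansion.

AMS Mathematics Subject Classification: 35P10, 35J10, 47B40.

## 1 Introduction

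Let $\Omega$ be a lattice in $\mathbb R^d$ and let $\Gamma=\{\gamma:\gamma\cdot\Omega\subset2\pi\mathbb Z\}$ be its dual. Denote their fundamental parallelepipeds by $F$ and $F^*$, and normalize $dt$ so that $F^*$ has measure one. We study the operator $L(q)=-\Delta+q$ in $L_2(\mathbb R^d)$, where $q=\sum_{\gamma\in\Gamma}q_\gamma e^{i\gamma\cdot x}$ is complex-valued. It is the direct integral of the operators $L_t(q)$, $t\in F^*$, defined in $L_2(F)$ by the same expression and the conditions $u(x+\omega)=e^{it\cdot\omega}u(x)$, $\omega\in\Omega$. The Gelfand transform $f_t(x)=\sum_\omega f(x+\omega)e^{-it\cdot\omega}$ is unitary onto $L_2(F^*;L_2(F))$, and
$$f=\int_{F^*}f_t\,dt,\qquad \|f\|^2=\int_{F^*}\|f_t\|^2dt.\tag{1}$$

For a simple eigenvalue $\lambda_\gamma(t)$, let $\Psi_{\gamma,t}$ and $\Psi^*_{\gamma,t}$ be the corresponding unit eigenfunctions of $L_t(q)$ and its adjoint. The spectral projection sends $f_t$ to $a_\gamma(t)\Psi_{\gamma,t}$, where
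$$a_\gamma(t)=\frac{(f_t,\Psi^*_{\gamma,t})}{(\Psi_{\gamma,t},\Psi^*_{\gamma,t})}.\tag{2}$$
For real $q$, Gelfand [7] obtained the spectral expansion of $L(q)$ by expanding $f_t$ in eigenfunctions and integrating term by term. For complex $q$ both steps are in question.

The case $d=1$ has a long history. McGarvey [14] studied periodic operators within Dunford's theory, and Gesztesy and Tkachenko [8] found criteria for $L(q)$ to be a spectral operator of scalar type. Veliev [19] showed that spectrality is exceptional even for the Mathieu potentials $ae^{-i2\pi x}+be^{i2\pi x}$, and he classified their spectral expansions. He constructed expansions with parentheses for general Hill operators [17], for higher order equations and systems [18], and recently for Dirac operators [21]. These constructions start from the theorem of Mikhailov, Kesel'man and Dunford (see [5, 15]): for $d=1$ the root functions of $L_t(q)$ form a Riesz basis, except possibly for two values of $t$.

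Much less is known for $d\ge2$. The root functions of $L_t(q)$ are complete, and the series in them can be summed by the Abel–Lidskii method (see [11, 15]). The theorem of Markus and Matsaev gives a Riesz basis with parentheses for $d=2$, but it does not apply for $d\ge3$, where the eigenvalues are too dense (see [15]). Lidskii showed that, already on the square torus, the resolvent can have poles of unbounded order (see [13]). Veliev [20] computed the Bloch functions when the Fourier coefficients of $q$ vanish on a half-space. We know of no expansion theorem in $L_2(\mathbb R^d)$, $d\geq 2$, that covers even all trigonometric polynomials.

We prove such a theorem under the single assumption
$$\sum_{\gamma\in\Gamma}|q_\gamma|e^{|\gamma|^\alpha}<\infty\quad\text{for some }\alpha\in(0,1].\tag{3}$$
It holds for every potential of any Gevrey class. No smallness, symmetry or genericity of $q$ is required.

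**Theorem 1.** *Let (3) hold and let $0<\varepsilon<1$. For almost every $t$ all eigenvalues of $L_t(q)$ are algebraically simple. There are a numbering $\lambda_\gamma(t)$, $\gamma\in\Gamma$, of these eigenvalues and a partition $\mathcal P(t)$ of $\Gamma$ into finite sets, both measurable in $t$, with the following properties.*

*(a) There is a measurable family of operators $W(t)$ in $L_2(F)$, with $\|W(t)-I\|\le\varepsilon/10$, such that for each $C\in\mathcal P(t)$*
$$W(t)\operatorname{span}\{e^{i(\gamma+t)\cdot x}:\gamma\in C\}=\operatorname{span}\{\Psi_{\gamma,t}:\gamma\in C\}.$$
*Thus the Bloch functions form a Riesz basis with parentheses, with constants independent of $t$.*

*(b) If $\gamma\in C\in\mathcal P(t)$, then $\operatorname{diam}C\le c(t)(1+|\gamma|)^\varepsilon$. For $\rho\geq1$, at most $c(t)\rho^{d-1+\varepsilon}$ points with $|\gamma|\le\rho$ lie in sets $C\in\mathcal P(t)$ having more than one element.*

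**Definition 1.** The lattice $\Gamma$ is *rational* if there is $\varkappa>0$ such that $\gamma\cdot\gamma'\in\varkappa\mathbb Z$ for all $\gamma,\gamma'\in\Gamma$.

The simple, face-centered and body-centered cubic lattices and the planar hexagonal lattice are rational.

**Theorem 2 (Spectrality).** *(a) Let $\Gamma$ be rational and let (3) hold. For almost every $t$ the functions $\Psi_{\gamma,t}$ form a Riesz basis of $L_2(F)$, so $L_t(q)$ is a spectral operator of scalar type. Moreover, for some $\beta=\beta(\alpha,d)>0$,*
$$|(\Psi_{\gamma,t},e^{i(\gamma'+t)\cdot x})|\le c(t)e^{-|\gamma-\gamma'|^\beta}\quad\text{for all }\gamma,\gamma'\in\Gamma.\tag{4}$$

*(b) If $\Gamma$ is not rational, there is $\delta\in\Gamma$ such that $L_t(e^{i\delta\cdot x})$ has no Riesz basis of root functions for any $t$.*

For a finite set $C\subset\Gamma$ put $T(C)=\{t\in F^*:C\in\mathcal P(t)\}$. Our main result is the following.

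**Theorem 3 (Spectral expansion).** *Let (3) hold, let $\mathcal P(t)$ be as in Theorem 1, and let $f\in L_2(\mathbb R^d)$.*

*(a) We have*
$$f=\sum_C f^C,\qquad f^C=\int_{T(C)}\Big(\sum_{\gamma\in C}a_\gamma(t)\Psi_{\gamma,t}\Big)dt.\tag{5}$$
*The series converges unconditionally in $L_2(\mathbb R^d)$, and*
$$(1-\varepsilon)\|f\|^2\le\sum_C\|f^C\|^2\le(1+\varepsilon)\|f\|^2.\tag{6}$$
*If $f$ is in the domain of $L(q)$, the coefficients of $L(q)f$ are $\lambda_\gamma(t)a_\gamma(t)$.*

*(b) If $\Gamma$ is rational, there are measurable sets $U_1\subset U_2\subset\dots\subset F^*$, independent of $f$ and with measures tending to one, such that*
$$f=\sum_{\gamma\in\Gamma}\int_{U_m}a_\gamma(t)\Psi_{\gamma,t}\,dt+\sum_C\int_{T(C)\setminus U_m}\Big(\sum_{\gamma\in C}a_\gamma(t)\Psi_{\gamma,t}\Big)dt.\tag{7}$$
*Both series converge unconditionally in $L_2(\mathbb R^d)$, and the sum of the second tends to zero as $m\to\infty$.*

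Formula (7) is the multidimensional counterpart of Theorem 4 of [19], where parentheses are needed only near $t=0$ and $t=\pi$. In general the parentheses in (5) cannot be removed (Remark 1).

For real potentials, asymptotic formulas and block decompositions modulo a small remainder are known; see Veliev [22] and Bambusi, Langella and Montalto [2]. Wang [23] proved uniform localization of Fourier coefficients for generic real trigonometric polynomials on the square two-dimensional torus. For complex $q$ a small remainder cannot be neglected, since the blocks are large non-normal matrices. We remove it completely by means of two estimates. Theorem 4 bounds the resolvent of a block quasi-polynomially in its size. Theorem 5 shows that two distant points of $\Gamma$ rarely carry the same approximate eigenvalue.

Several tools come from other work. Lemma 1 is a form of Friedrichs' method of similar operators [5]. Lemma 4 is Bourgain's lemma on chains [4]; see [3] for general lattices. The exclusion of double resonances by resultants and Cartan's estimate is an idea of Goldstein and Schlag [9]. The treatment of rational lattices is modeled on the Töplitz limits of Eliasson and Kuksin [6].

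## 2 Preliminary Facts

After a dilation of $x$, and after halving $\alpha$, we may assume that $|\gamma|\ge1$ for all nonzero $\gamma\in\Gamma$. A ball of radius $\rho\ge1$ then contains at most $(3\rho)^d$ points of $\Gamma$. The letter $c$ denotes positive constants depending only on $q$ and $\Gamma$. The same applies to the thresholds implied by the word "large". In Section 4 both may also depend on $\varepsilon$.

In the normalized basis of exponentials, $L_t(q)$ is the matrix
$$H(t)=D(t)+Q,\qquad D(t)=\operatorname{diag}E_\gamma(t),\qquad E_\gamma(t)=(\gamma+t)\cdot(\gamma+t),\qquad Q_{\gamma\gamma'}=q_{\gamma-\gamma'}.$$
We write $\|\cdot\|$ for the norm of $\ell_2$ and its operator norm, and $\|\cdot\|_\infty$ for the supremum norm. The restrictions of a matrix $A$ and a vector $u$ to a set $S$ are $A_S$ and $u_S$.

Let $w\ge1$ be a symmetric weight with $w(\gamma,\gamma'')\le w(\gamma,\gamma')w(\gamma',\gamma'')$. The *$w$-norm* of a matrix $X$ is the supremum of all row sums and column sums of $w(\gamma,\gamma')|X_{\gamma\gamma'}|$. This norm is complete and submultiplicative, and it dominates the operator norms in $\ell_2$ and $\ell_\infty$. For $w=\exp|\gamma-\gamma'|^s$, $0<s\le1$, we denote it by $\|X\|_{(s)}$. Put
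$$K_0=\max\{1,\|Q\|_{(\alpha)}\},\qquad K=3K_0,\qquad M=100K.$$

**Lemma 1.** *Let $D=\operatorname{diag}E_\gamma$ have complex entries. Suppose that $|E_\gamma-E_{\gamma'}|\ge G\ge10K_0$ on a set $\mathcal N\subset\Gamma\times\Gamma$. There are a matrix $X$ vanishing outside $\mathcal N$ and a matrix $N$ vanishing on $\mathcal N$ such that $(D+Q)(I+X)=(I+X)(D+N)$ and*
$$\|X\|_{(\alpha)}\le2K_0/G,\qquad\|N\|_{(\alpha)}\le2K_0,\qquad|N_{\gamma\gamma}-q_0|\le6K_0^2/G.$$

**Proof.** Given $Y$ with $\|Y\|_{(\alpha)}\le2K_0$, put $X_{\gamma\gamma'}=-Y_{\gamma\gamma'}/(E_\gamma-E_{\gamma'})$ on $\mathcal N$ and $N_{\gamma\gamma'}=Y_{\gamma\gamma'}$ outside $\mathcal N$. Set the other entries to zero. Then $DX-XD=N-Y$, and the required equality becomes
$$Y=Q+QX-XN.$$
We have $\|QX-XN\|_{(\alpha)}\le6K_0^2/G$. So the right-hand side maps the ball into itself, with Lipschitz constant at most $5K_0/G\le1/2$. Its fixed point gives $X$ and $N$. ∎

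Since $DX-XD$ is bounded and $\|X\|<1$, both $I+X$ and its inverse preserve the domain of $D$. Hence $D+Q$ and $D+N$ are similar.

The next lemma is a standard form of Cartan's estimate.

**Lemma 2.** *Let $g$ be holomorphic with $|g|\le e^m$ in $|z|\le4\rho$, and let $|g(z_0)|\ge e^{-m}$ for some $|z_0|\le\rho$. Then $g$ has at most $5m$ zeros in $|z|\le2\rho$. If $|z|\le\rho$, $0<\theta\le1/2$, and $z$ is at distance at least $\theta\rho$ from these zeros, then $|g(z)|\ge\theta^{50m}$.*

**Proof.** Divide $g$ by the Blaschke factors of the disk $|z|<4\rho$ corresponding to these zeros, and call the quotient $g_1$. Then $|g_1|\le e^m$. Each factor has modulus at most $2/3$ at $z_0$, which bounds their number. Harnack's inequality for $m-\log|g_1|$ in $|z|<2\rho$ gives $|g_1(z)|\ge e^{-17m}$. Finally, each factor has modulus at least $\theta/5\ge\theta^4$ at $z$. ∎

**Lemma 3.** *Let $A=D'+N$ be a finite matrix, where $D'$ is real and diagonal and $\|N\|\le K$. Suppose that at most $n$ diagonal entries of $D'$ lie in $[-M,M]$, where $n\ge1$. There is $c_1=c_1(K)$ such that $A$ has at most $c_1n$ eigenvalues in $|z|\le10K$, counted with multiplicity, and*
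$$\|(A-z)^{-1}\|\le\theta^{-c_1n}\quad\text{if }|z|\le10K,\quad \operatorname{dist}(z,\sigma(A))\ge\theta,\quad 0<\theta\le1/2.$$

**Proof.** Let $\widetilde A$ be obtained by replacing these entries of $D'$ by $M$. For $|z|\le40K$ we have $\|(\widetilde A-z)^{-1}\|\le1/(59K)$. Thus $A-z=(\widetilde A-z)(I+Y(z))$, where $Y(z)$ has rank at most $n$ and norm at most $4$. The zeros of $g(z)=\det(I+Y(z))$ are the eigenvalues of $A$. At most $n$ singular values of $I+Y$ exceed one. Therefore
$$|g|\le5^n,\qquad \|(I+Y)^{-1}\|\le5^n/|g|.$$
At $z_0=2iK$ we have $\|(A-z_0)^{-1}\|\le1/K$ and $(I+Y)^{-1}=I+(A-z_0)^{-1}(\widetilde A-A)$. Hence $|g(z_0)|\ge201^{-n}$. Apply Lemma 2 with $\rho=10K$. ∎

We turn to the geometry of the lattice. Let $P_V$ be the orthogonal projection onto a subspace $V$. If $V$ is spanned by vectors $\delta\in\Gamma$ with $|\delta|\le\rho$ and $|\delta\cdot\xi|\le\rho^2$, where $\rho\ge1$, then
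$$|P_V\xi|\le c\rho^{d+1}.\tag{8}$$
Indeed, choose a basis among these vectors. Its parallelepiped has volume bounded below, because the exterior powers of $\Gamma$ are discrete. So the vectors of the dual basis of $V$ have length at most $c\rho^{d-1}$.

**Lemma 4.** *There is $\kappa=\kappa(d)\ge1$ such that the following holds for large $\rho$ and all $t\in\mathbb R^d$. A sequence of distinct points of $\Gamma$ with $|\gamma_{i+1}-\gamma_i|\le\rho$ and $|E_{\gamma_{i+1}}(t)-E_{\gamma_i}(t)|\le\rho$ has fewer than $\rho^\kappa$ terms.*

**Proof.** We prove by induction a bound $\rho^{\kappa_m}$ for sequences whose affine hull has dimension at most $m$. Take $\kappa_0=1$.

Let the hull be parallel to $V$, $\dim V=m$, and suppose that there are at least $J=\lceil\rho^{\kappa_{m-1}}\rceil$ terms. By induction, any $J$ consecutive terms have the same hull as the whole sequence. Hence, for each term $\gamma$, the space $V$ is spanned by vectors $\delta\in\Gamma$ with $|\delta|\le J\rho$ and $|2\delta\cdot(\gamma+t)+|\delta|^2|\le J\rho$. By (8), $|P_V(\gamma+t)|\le c(J\rho)^{d+1}$. All terms have the same component orthogonal to $V$, so they lie in one ball of this radius. This gives $\kappa_m$. ∎

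From now on we fix
$$\beta=\frac{\alpha}{2\kappa+4},\qquad b=\frac{10d+8}{\beta}.\tag{9}$$

**Lemma 5.** *There is $p\geq 1$ such that for every large $h$ there are numbers $n_0,\dots,n_{2d}\in[h,h^p]$ with the following property. For any $t\in\mathbb R^d$ and $\gamma,\gamma'\in\Gamma$, one of them, $n$, satisfies for both $\xi=\gamma$ and $\xi=\gamma'$ the condition:*
$$\{\delta\in\Gamma:|\delta|\le2n^b,\ |E_{\xi+\delta}(t)-E_\xi(t)|\le M\}\ \text{ has at most $n$ elements, all with }|\delta|\le n.\tag{10}$$

**Proof.** Put $\rho_0=h$, $n_j=\rho_j^{d(d+3)}$ and $\rho_{j+1}=2n_j^b$. Let $V_j(\xi)$ be the span of the $\delta\in\Gamma$ with $|\delta|\le\rho_j$ and $|E_{\xi+\delta}-E_\xi|\le M$. These spaces increase with $j$. So for some $j\le2d$ we have $V_j(\xi)=V_{j+1}(\xi)$ for both points $\xi$.

Take $n=n_j$. Every $\delta$ of the set in (10) belongs to $V=V_j(\xi)$. Therefore $|\delta|^2\le M+2|\delta||P_V(\xi+t)|$. By (8), $|\delta|\le\rho_j^{d+2}$, and (10) follows. ∎

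## 3 On the Operators $L_t(q)$

Condition (10) allows us to cut off an approximate eigenvector with a very small error.

**Lemma 6.** *Let $t\in\mathbb R^d$, $\Lambda\subset\Gamma$, and $A=D(t)_\Lambda+N$ with $\|N\|_{(\beta)}\le K$. Let (10) hold for $\xi=\gamma\in\Lambda$ and a large $n$, and put $S=\{\xi\in\Lambda:|\xi-\gamma|\le n^b\}$. If $|z-E_\gamma|\le2K$, $\|u\|_\infty\le2$ and $\|(A-z)u\|_\infty\le\eta$, then*
$$\|(A_S-z)u_S\|_\infty\le2\eta+\exp(-n^{10d+7}).$$

**Proof.** Put $\Lambda_0=\{\xi\in\Lambda:|E_\xi-E_\gamma|\le M\}$ and
$$\varphi(\xi)=\eta/K+2\exp(-\operatorname{dist}(\xi,\Lambda_0)^\beta),\qquad m=\sup_\xi\,(|u(\xi)|-\varphi(\xi))_+.$$
Since $x^\beta$ is subadditive, $\sum_{\xi'}|N_{\xi\xi'}|\varphi(\xi')\le K\varphi(\xi)$. On $\Lambda_0$ we have $|u|\le\varphi$. Outside $\Lambda_0$,
$$2K|u(\xi)|\le|E_\xi-z||u(\xi)|\le\eta+K\varphi(\xi)+Km\le2K\varphi(\xi)+Km.$$
Thus $m\le m/2$, that is, $|u|\le\varphi$.

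Let $R=n^b$, $\xi\in S$ and $\xi'\in\Lambda\setminus S$. If $|\xi'-\gamma|\le3R/2$, then $\operatorname{dist}(\xi',\Lambda_0)\ge R/2$ by (10). Otherwise $|\xi-\xi'|\ge R/2$. In both cases
$$|u(\xi')|\le e^{|\xi-\xi'|^\beta}\big(\eta/K+2e^{-(R/2)^\beta}\big).$$
So the terms omitted from row $\xi$ contribute at most $\eta+2Ke^{-(R/2)^\beta}$. Now use (9). ∎

The resolvent of a general matrix can be exponentially large in its size, even at a fixed distance from the spectrum. Our matrices behave much better.

**Theorem 4.** *There is $p_1$ such that the following holds for all large $h$. Let $t\in\mathbb R^d$, let $\Lambda\subset\Gamma$ have at most $e^h$ elements, and let $A=D(t)_\Lambda+N$ with $\|N\|_{(\beta)}\le K$. Then*
$$\|(A-z)^{-1}\|\le\exp(h^{p_1})\quad\text{if }\operatorname{dist}(z,\sigma(A))\ge e^{-h}.$$

**Proof.** For each $\gamma\in\Lambda$ choose $n=n(\gamma)\in[h,h^p]$ by Lemma 5, and let $S(\gamma)$ be the set in Lemma 6. Let $\mathcal D$ be the union of the open disks of radius $e^{-4h}$ centered at the eigenvalues of all the matrices $A_{S(\gamma)}$. There are at most $e^{2h}$ disks. Hence each component of $\mathcal D$ has diameter less than $e^{-h}$.

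First let $z\notin\mathcal D$. Take $u$ with $\|u\|_\infty=1$, choose $\gamma$ with $|u(\gamma)|=1$, and put $\eta=\|(A-z)u\|_\infty$. If $\eta\le1$, then $|z-E_\gamma|\le2K$. Lemma 6, and Lemma 3 applied to $A_{S(\gamma)}-E_\gamma$, give
$$1\le\|u_{S(\gamma)}\|\le e^{4c_1nh}e^{h/2}\big(2\eta+\exp(-n^{10d+7})\big).$$
Since $n\ge h$ is large, $\eta\ge\exp(-n^3)\ge\exp(-h^{3p})$. This lower bound is trivial if $\eta>1$. Consequently
$$\|(A-z)^{-1}\|\le e^{h/2}\exp(h^{3p})\le\exp(h^{3p+1}).$$

Now let $z\in\mathcal D$ and $\operatorname{dist}(z,\sigma(A))\ge e^{-h}$. The closure of the component containing $z$ does not meet $\sigma(A)$, and its boundary lies outside $\mathcal D$. The maximum principle gives the same bound. ∎

Put $p_2=(10d+7)p$ and $\eta(r)=\exp(-(\log r)^{p_2})$ for $r\ge1$.

**Definition 2.** A pair of distinct points $\gamma,\gamma'\in\Gamma$, with $r=|\gamma-\gamma'|$, is *resonant at $t$* if there are $z\in\mathbb C$ and vectors $u,u'$ with $\|u\|_\infty,\|u'\|_\infty\le2$ such that
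$$|u(\gamma)|\ge\tfrac12,\quad|u'(\gamma')|\ge\tfrac12,\quad\|(H(t)-z)u\|_\infty\le\eta(r),\quad\|(H(t)-z)u'\|_\infty\le\eta(r).$$

In this situation $|E_\xi-z||u(\xi)|\le1+2K_0\le K$ for all $\xi$, and likewise for $u'$. In particular,
$$|E_\gamma-z|\le2K,\qquad|E_{\gamma'}-z|\le2K,\qquad|E_\gamma-E_{\gamma'}|\le4K.\tag{11}$$

**Theorem 5.** *Let $r=|\gamma-\gamma'|$ be large. The $t\in F^*$ at which the pair $\gamma,\gamma'$ is resonant lie in a measurable set of measure at most $r^{-\frac12\sqrt{\log r}}$. If $\Gamma$ is rational, this set can be chosen to depend only on $\gamma-\gamma'$.*

**Proof.** *Step 1. Reduction to two finite matrices.* Suppose that the pair is resonant at $t$. Choose $n$ by Lemma 5 with $h=\log r$, and put $R=n^b$. Then
$$\log r\le n\le R\le(\log r)^{pb},\qquad\eta(r)\le\exp(-n^{10d+7}).\tag{12}$$
Define $\tau_0=r$ and $\tau_{i+1}=\tau_i^{n^5}$, so that $\tau_{2d+1}\le\exp(n^{10d+6})$. Let $V_i$ be the span of the $\delta\in\Gamma$ with $|\delta|\le R$ and $|\delta\cdot\gamma|\le\tau_i$. Define $V_i'$ in the same way from $\gamma'$. For some $i\le2d$ we have both $V_i=V_{i+1}$ and $V_i'=V'_{i+1}$.

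Put $\tau=\tau_i$ and $S=\{\delta\in\Gamma\cap V_i:|\delta|\le R\}$. Let
$$A(t)=\operatorname{diag}\big(2\delta\cdot(\gamma+t)+|\delta|^2\big)_{\delta\in S}+Q_S.\tag{13}$$
This is the restriction of $H(t)-E_\gamma(t)$ to $\gamma+S$. Define $S'$ and $A'(t)$ from $\gamma'$, and put
$$s(t)=E_\gamma(t)-E_{\gamma'}(t)=|\gamma|^2-|\gamma'|^2+2(\gamma-\gamma')\cdot t.\tag{14}$$

If $|\delta|\le R$ and $\delta\notin S$, then $|\delta\cdot\gamma|>\tau_{i+1}$. By (11) and (12), $|E_{\gamma+\delta}-z|\ge\tau_{i+1}$, and so $|u(\gamma+\delta)|\le K/\tau_{i+1}$. Combining this with Lemma 6, we see that the vector $v(\delta)=u(\gamma+\delta)$, $\delta\in S$, satisfies
$$\|(A(t)-(z-E_\gamma))v\|\le2K^2(3R)^{d/2}\tau^{-n^5},\qquad\|v\|\ge1/2.$$
By (10), Lemma 3 applies to $A(t)$. Taking $\theta=\tau^{-n^3}$ in it, we find that $A(t)$ has an eigenvalue within $\tau^{-n^3}$ of $z-E_\gamma$. The same holds for $A'(t)$ and $z-E_{\gamma'}$. We have proved the following statement.

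($*$) *We have $|s(t)|\le4K$. Each of $A(t),A'(t)$ has at most $c_1n$ eigenvalues of modulus at most $10K$. They have eigenvalues $\mu,\mu'$, respectively, of modulus at most $3K$, such that $|s(t)+\mu-\mu'|\le2\tau^{-n^3}$.*

*Step 2. The measure for fixed data.* Fix $n$, $\tau$ and the functions $A(\cdot),A'(\cdot),s(\cdot)$. We show that the Borel set of $t\in F^*$ satisfying ($*$) has measure at most $\tau^{-\sqrt n}$.

Consider a line parallel to $\gamma-\gamma'$ that contains a point $t_1$ of this set. Parametrize it by the value $s$ of (14):
$$t=t_1+(s-s(t_1))\frac{\gamma-\gamma'}{2r^2}.$$
We allow complex $s$ with $|s|\le44K$. By (13), the matrices $A,A'$ then differ from their values at $t_1$ by at most $48KR/r$ in norm.

These matrices have order at most $(3R)^d$. So there is a circle centered at zero, with radius in $[4K,5K]$, whose distance from the spectra of $A(t_1)$ and $A'(t_1)$ is at least $R^{-d-1}$. Apply Theorem 4 with $h=(d+1)\log R=O(\log\log r)$. It bounds both resolvents on the circle by $r^{1/2}$. Therefore no eigenvalue of $A$ or $A'$ meets the circle for $|s|\le44K$.

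Let $\mu_j(s)$ and $\mu'_k(s)$ be the eigenvalues inside the circle, repeated according to multiplicity. Their numbers are constant, and at most $c_1n$ by ($*$) at $t_1$. The resultant
$$g(s)=\prod_{j,k}\big(s+\mu_j(s)-\mu_k'(s)\big)$$
is holomorphic in $|s|\le44K$. Each factor has modulus at most $54K$, and at $s=11K$ each has modulus at least one. So Lemma 2 applies with $\rho=11K$ and $m=cn^2$.

At a point of the line satisfying ($*$) we have $|g(s)|\le2e^{m}\tau^{-n^3}$. This is less than $\theta^{50m}$ for $\theta=\tau^{-\sqrt n}$. Hence $s$ lies within $11K\theta$ of one of at most $5m$ points. The corresponding $t$ have linear measure at most $cn^2\theta/r$. Fubini's theorem and (12) prove the claim.

*Step 3. The number of data.* For given $r$ there are at most $(2d+1)^2$ pairs $(n,\tau)$. Fix one of them. There are at most $(3R)^{2d^2}\le\tau$ ways to choose bases of $V_i$ and $V_i'$ among their generating vectors. For given $\gamma,\gamma'$, these bases determine all the data.

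Now let $\Gamma$ be rational and fix only $\gamma-\gamma'$. By (13), $A(\cdot)$ is determined by the basis of $V_i$ and the numbers $\delta\cdot\gamma$ for $\delta$ in this basis. These numbers lie in $\varkappa\mathbb Z\cap[-\tau,\tau]$. The same applies to $A'(\cdot)$. The function $s(\cdot)$ is determined by $|\gamma|^2-|\gamma'|^2\in\varkappa\mathbb Z$, which is $O(r)$ by (14) and ($*$). Thus all positions of the pair together produce at most $\tau^{2d+3}$ sets of data.

In both cases, since $\tau\ge r$ and $n\ge\log r$, the total measure is at most $(2d+1)^2r^{2d+3-\sqrt{\log r}}$. ∎

We also need simplicity of the eigenvalues. It is closely related to the irreducibility of the Bloch variety, proved by Knörrer and Trubowitz [10] for $d=2$ and by Liu [12] in all dimensions, and we claim no novelty for it. We give a direct proof of the form we need. As in Thomas [16] and Avron and Simon [1], it uses complex quasimomenta.

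**Proposition 1.** *If (3) holds, then for almost every $t\in\mathbb R^d$ all eigenvalues of $H(t)$ are algebraically simple.*

**Proof.** The family $H(k)$, $k\in\mathbb C^d$, is holomorphic and has compact resolvent. Locally in $(k,\lambda)$, its eigenvalues with their algebraic multiplicities are the roots of a monic polynomial in $\lambda$ with holomorphic coefficients. So the pairs $(k,\lambda)$ with $\lambda$ a multiple eigenvalue form an analytic set. Let $Y$ be the union of its components of dimension $d$. If $Y$ is empty, no local discriminant vanishes identically, and the proposition follows. Suppose that $Y$ is not empty.

Put $\phi(k)=\max\{-\operatorname{Re}\lambda:(k,\lambda)\in Y\}$, with $\max\emptyset=-\infty$. Every eigenvalue is within $K_0$ of some $E_\gamma(k)$. Hence the sets $Y\cap\{|k|\le\rho,\ \operatorname{Re}\lambda\le\rho\}$ are compact, and $\phi$ is upper semicontinuous. Locally $Y$ is the zero set of a Weierstrass polynomial in $\lambda$, and the maximum of $-\operatorname{Re}\lambda$ over the roots of such a polynomial is plurisubharmonic. So $\phi$ is plurisubharmonic. It is also $\Gamma$-periodic.

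The function $\max_{x\in\mathbb R^d}\phi(k+x)$ is plurisubharmonic, is not identically $-\infty$, and depends only on $\operatorname{Im}k$. It is therefore a finite convex function of $\operatorname{Im}k$ and has an affine minorant. Fix a unit vector $v\in\mathbb R^d$ with $|v\cdot\delta|\ge c|\delta|^{-d}$ for all nonzero $\delta\in\Gamma$. For each large $\tau$ we obtain a point
$$(k_*,\lambda_*)\in Y,\qquad\operatorname{Re}k_*\in F^*,\quad\operatorname{Im}k_*=\tau v,\quad\operatorname{Re}\lambda_*\le c\tau.$$

Put $R=\tau^{1/(2d+2)}$. If $|k-k_*|\le1$ and $0<|\gamma-\gamma'|\le R$, then $|\operatorname{Im}(E_\gamma(k)-E_{\gamma'}(k))|\ge\tau^{1/2}$. Apply Lemma 1 to this set of pairs. The matrix $N(k)$ is holomorphic, being a uniform limit of iterations. Thus $H(k)$ is similar to the diagonal matrix with entries $\mu_\gamma(k)=E_\gamma(k)+N_{\gamma\gamma}(k)$, plus a matrix of norm at most $\theta=2K_0e^{-R^\alpha}$. By Cauchy's inequality, $\nabla N_{\gamma\gamma}=O(\tau^{-1/2})$ for $|k-k_*|\le1/2$. For $|\gamma|>2\tau$ we have $\operatorname{Re}\mu_\gamma\ge\tau^2$, so these entries are far from $\lambda_*$.

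Choose a circle $|\lambda-\lambda_*|=\rho$, $1/2<\rho<1$, at distance at least $c\tau^{-d}$ from all $\mu_\gamma(k_*)$. On the ball $|k-k_*|<\tau^{-d-2}$, the entries with $|\gamma|\le2\tau$ change by $O(\tau^{-d-1})$. So the circle stays free of eigenvalues. The part of $Y$ over this ball and inside the circle is nonempty, and its projection to the ball is proper and open, hence onto. Thus $H(k)$ has a multiple eigenvalue inside the circle for every $k$ in the ball.

On the other hand, let $k=k_*+x$ with $x$ real. The derivative of $\operatorname{Re}(\mu_\gamma-\mu_{\gamma'})$ in the direction of $\gamma-\gamma'$ is at least one. So the $x$ in the ball for which $|\mu_\gamma-\mu_{\gamma'}|\le4\theta$, for some distinct $\gamma,\gamma'$ of length at most $2\tau$, have measure $O(\tau^{2d}\theta)$. This is less than the volume of the real ball. For the remaining $x$, all eigenvalues inside the circle are simple, a contradiction. ∎

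## 4 On the Spectrality of $L_t(q)$

We first define the partition. Fix $0<\varepsilon<1$ and put $G=40K_0/\varepsilon$. Let $\nu=0$ if $\Gamma$ is rational, and $\nu=\varepsilon/(2\kappa+4+d)$ otherwise. For an integer $\ell_0$ put
$$\ell(\gamma)=\ell_0+|\gamma|^\nu,$$
where $|\gamma|^0=1$.

Consider the union of the exceptional sets of Theorem 5 over all pairs with $|\gamma-\gamma'|>\ell(\gamma)$. A given difference $\gamma-\gamma'$ of length $r>\ell_0$ contributes one set if $\Gamma$ is rational, and at most $(3r^{1/\nu})^d$ sets otherwise. So the measure of the union tends to zero as $\ell_0\to\infty$.

Let $\ell_*\ge G$ be a large constant, to be fixed below. For almost every $t$ there is a least integer $\ell_0=\ell_0(t)\ge\ell_*$ for which $t$ lies outside this union. It is measurable in $t$, and
$$\text{no pair with }|\gamma-\gamma'|>\ell(\gamma)\text{ is resonant at }t.\tag{15}$$
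Fix such a $t$. Join two distinct points of $\Gamma$ by an edge if
$$|E_\gamma(t)-E_{\gamma'}(t)|\le G,\qquad|\gamma-\gamma'|\le\max\{\ell(\gamma),\ell(\gamma')\}.\tag{16}$$
Let $\mathcal P(t)$ be the set of connected components of this graph, and let $C(\gamma)$ be the component containing $\gamma$.

**Lemma 7.** *We have $\operatorname{diam}C(\gamma)\le\ell(\gamma)^{\kappa+2}$, and assertion (b) of Theorem 1 holds.*

**Proof.** Since $\ell(\gamma')\le\ell(\gamma)+|\gamma-\gamma'|^\nu$, an edge at $\gamma$ has length at most $2\ell(\gamma)$. Put $\rho=4\ell(\gamma)$ and follow a path without repetitions starting at $\gamma$. After at most $\rho^\kappa$ steps of length at most $\rho$, the current point $\xi$ satisfies $\ell(\xi)\le\ell(\gamma)+\rho^{1/2}\le2\ell(\gamma)$. So the next step also has length at most $\rho$. By Lemma 4 the path has fewer than $\rho^\kappa$ terms. Hence $\operatorname{diam}C(\gamma)\le2\rho^{\kappa+1}\le\ell(\gamma)^{\kappa+2}$.

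Now let $\rho\geq1$ be arbitrary. If $|\gamma|\le\rho$ and $C(\gamma)\neq\{\gamma\}$, then $|2\delta\cdot(\gamma+t)+|\delta|^2|\le G$ for some $\delta\in\Gamma$ with $0<|\delta|\le2(\ell_0+\rho^\nu)$. There are at most $c(t)\rho^{d\nu}$ such slabs. Each contains $O(\rho^{d-1})$ lattice points of the ball. ∎

**Theorem 6.** *For almost every $t$ there are matrices $W(t)$ and $B(t)$, measurable in $t$, such that $B(t)$ is block diagonal with respect to $\mathcal P(t)$ and*
$$H(t)=W(t)B(t)W(t)^{-1},\qquad\|W(t)-I\|_{(\beta)}\le\varepsilon/10,\qquad\|B(t)-D(t)\|_{(\beta)}\le K.$$

**Proof.** Let $[Y]$ denote the block diagonal part of a matrix $Y$. For $1\le\sigma\le2$ let $|Y|_\sigma$ be the $w$-norm with
$$w(\gamma,\gamma')=\exp\Big(\sigma\big(\operatorname{diam}(C(\gamma)\cup C(\gamma'))\big)^\beta\Big).$$
This weight is submultiplicative and is constant on each product of two components. Also $\|Y\|_{(\beta)}\le|Y|_\sigma$.

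Let $\varepsilon_0$ be a small constant depending only on $q,\Gamma,\varepsilon$. Put
$$\varepsilon_j=\varepsilon_0^{(3/2)^j},\qquad\sigma_j=1+\frac1{j+1},\qquad r_j=\big(\log(1/\varepsilon_j)\big)^{2/\beta}.$$
We construct matrices $W_j$, $Z_j$ and block diagonal matrices $B_j$ such that
$$HW_j=W_j(B_j+Z_j),\qquad|Z_j|_{\sigma_j}\le\varepsilon_j,\tag{17}$$
$$B_{j+1}=B_j+[Z_j],\qquad W_{j+1}=W_j(I+X_j),\qquad|X_j|_{\sigma_j}\le\varepsilon_j^{3/4}.\tag{18}$$

*The initial step.* Apply Lemma 1 to the pairs with $|E_\gamma-E_{\gamma'}|>G$. Put $W_0=I+X$, $B_0=D+[N]$ and $Z_0=N-[N]$. By (16), a nonzero entry of $Z_0$ has $r=|\gamma-\gamma'|>\max\{\ell(\gamma),\ell(\gamma')\}$. By Lemma 7, $\operatorname{diam}(C(\gamma)\cup C(\gamma'))\le3r^{\kappa+2}$. Therefore (9) gives
$$|Z_0|_2\le2K_0\sup_{r\ge\ell_*}\exp(6r^{\alpha/2}-r^\alpha).$$
We choose $\ell_*$ so that this is at most $\varepsilon_0$.

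Suppose now that the construction has reached step $j$. Since $\|X\|_{(\alpha)}\le\varepsilon/20$ and $\varepsilon_0$ is small, the preceding steps give
$$\|W_j-I\|_{(\beta)}\le\varepsilon/10,\qquad\|B_j-D\|_{(\beta)}\le K.\tag{19}$$

*Separation of the blocks.* Put $\eta=\eta(r_j)$. The number $\log(1/\eta)$ is bounded by a fixed power of $\log\log(1/\varepsilon_j)$, so $\varepsilon_j\le\eta/4$. Let $C\ne C'$ be components with $\operatorname{diam}(C\cup C')\le r_j$. We claim that the spectra of the blocks $(B_j)_C$ and $(B_j)_{C'}$ are more than $\eta/4$ apart.

Suppose that they have eigenvalues $\lambda,\lambda'$ with $|\lambda-\lambda'|\le\eta/4$. Choose eigenvectors $\varphi,\varphi'$ with supremum norm one, attained at $\gamma\in C$ and $\gamma'\in C'$. Put $u=W_j\varphi$ and $u'=W_j\varphi'$. By (19), these vectors are bounded by $2$, and $|u(\gamma)|,|u'(\gamma')|\ge1/2$. By (17),
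$$\|(H-\lambda)u\|_\infty\le2\varepsilon_j,\qquad\|(H-\lambda)u'\|_\infty\le2\varepsilon_j+\eta/2.$$
Both bounds are at most $\eta\le\eta(|\gamma-\gamma'|)$, so the pair $\gamma,\gamma'$ is resonant. By (11) and (15) it satisfies (16). This contradicts $C\ne C'$.

*The inductive step.* Write $Z_j=[Z_j]+Z'+Z''$, where $Z'$ consists of the blocks with $C\ne C'$ and $\operatorname{diam}(C\cup C')\le r_j$. Since $\log(1/\varepsilon_j)\ge(j+2)^2$,
$$|Z''|_{\sigma_{j+1}}\le\varepsilon_j\exp\big(-r_j^\beta/(j+2)^2\big)\le\varepsilon_j^2.$$
For each block of $Z'$ define
$$(X_j)_{CC'}=-\frac1{2\pi i}\oint(z-(B_j)_C)^{-1}Z'_{CC'}\,(z-(B_j)_{C'})^{-1}dz,$$
where the contour bounds the $\eta/8$-neighborhood of $\sigma((B_j)_C)$. Set the other blocks of $X_j$ to zero. Then $B_jX_j-X_jB_j=-Z'$.

By (19), Theorem 4 applies to both resolvents with $h=2(\log r_j)^{p_2}$. The contour has length at most $(3r_j)^d$. Each row and each column of $X_j$ has at most $(3r_j)^d$ nonzero entries. Since the weight is constant on $C\times C'$, we obtain
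$$|X_j|_{\sigma_j}\le(3r_j)^{2d}\exp(2h^{p_1})\,\varepsilon_j\le\varepsilon_j^{3/4}.$$
The last inequality holds because $h$ is bounded by a fixed power of $\log\log(1/\varepsilon_j)$.

Direct multiplication gives $(B_j+Z_j)(I+X_j)=(I+X_j)(B_{j+1}+Z_{j+1})$, where
$$Z_{j+1}=(I+X_j)^{-1}\big(Z''+Z_jX_j-X_j[Z_j]\big).$$
By the Neumann series, $|Z_{j+1}|_{\sigma_{j+1}}\le2(\varepsilon_j^2+2\varepsilon_j^{7/4})\le\varepsilon_{j+1}$. This completes the induction. None of the smallness conditions on $\varepsilon_0$ involved $t$ or $\ell_*$.

*The limit.* By (18), $W_j$ and $B_j-D$ converge in $\|\cdot\|_{(\beta)}$. The limits $W$ and $B-D$ satisfy (19), and $HW=WB$ entrywise. In particular, the columns of $W$ belong to the domain of $H$. For $z<-K$ we get $(H-z)^{-1}W=W(B-z)^{-1}$ on finitely supported vectors, hence on $\ell_2$. So $H=WBW^{-1}$ as operators.

The partition is defined by countably many measurable conditions, and each block of $X_j$ is the unique solution of a finite linear system. Hence all the matrices are measurable in $t$. ∎

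**The proof of Theorem 1.** By Theorem 6, the eigenvalues of $L_t(q)$ are those of the blocks $B(t)_C$. By Proposition 1 they are simple for almost every $t$. Number the eigenvalues of $B(t)_C$ by the elements of $C$, matching the lexicographic orders of $\mathbb C$ and $\mathbb R^d$. This numbering is measurable. The eigenvectors of $B(t)_C$ span $\ell_2(C)$, which gives (a). Assertion (b) is in Lemma 7. ∎

**The proof of Theorem 2.** (a) For a nonzero subspace $V$ spanned by vectors of $\Gamma$, and for $k\in V$, put
$$H^V(k)=\operatorname{diag}(|\delta+k|^2)_{\delta\in\Gamma\cap V}+Q_{\Gamma\cap V}.$$
This is a fiber of the Schrödinger operator on $V$ with the potential $\sum_{\delta\in\Gamma\cap V}q_\delta e^{i\delta\cdot x}$, which satisfies (3). There are countably many $V$. By Proposition 1, for almost every $t$,
$$H^V(P_V(\gamma+t))\text{ has only simple eigenvalues, for all }V\text{ and all }\gamma\in\Gamma.\tag{20}$$
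Fix a $t$ for which (20) and Theorem 6 hold. Since $\nu=0$, the components have bounded diameters. By (16), the matrices $B_{C(\gamma)}-E_\gamma$ are uniformly bounded. We claim that the distances between eigenvalues of the same block are bounded below.

Otherwise there are points $\gamma_m$ such that two eigenvalues of $B_{C(\gamma_m)}$ approach each other. Passing to a subsequence, we may assume the following.

1. The set $C=C(\gamma_m)-\gamma_m$ does not depend on $m$. The blocks minus $E_{\gamma_m}$, translated to $C$ and denoted by $B^{(m)}$, converge to a matrix $B^{(\infty)}$ with a multiple eigenvalue.
2. The operators $W^{(m)}:\ell_2(C)\to\ell_2(\Gamma)$ with entries $W_{\gamma_m+\delta,\gamma_m+\delta'}$ converge in norm to $W^{(\infty)}$. This is possible because the entries are bounded by $2e^{-|\delta-\delta'|^\beta}$. The limit is injective, since $\|W-I\|\le1/10$.
3. For each $\delta\in\Gamma$, the sequence $\delta\cdot\gamma_m\in\varkappa\mathbb Z$ either is eventually constant or tends to infinity in modulus.

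The $\delta$ for which $\delta\cdot\gamma_m$ is eventually constant form a group $\Gamma\cap V$, where $V$ is their span. There is $\gamma_*\in\Gamma$ with $P_V\gamma_m=P_V\gamma_*$ for all large $m$. For $\varphi\in\ell_2(C)$ and $\delta\in\Gamma$, the equality $HW=WB$ gives
$$\big(2\delta\cdot(\gamma_m+t)+|\delta|^2\big)(W^{(m)}\varphi)(\delta)+(QW^{(m)}\varphi)(\delta)=(W^{(m)}B^{(m)}\varphi)(\delta).$$
For $\delta\notin V$ the first coefficient tends to infinity, so $(W^{(\infty)}\varphi)(\delta)=0$. Thus $W^{(\infty)}$ maps into $\ell_2(\Gamma\cap V)$, and $V\ne\{0\}$ because $C$ has at least two elements. For $\delta\in V$ the limit gives
$$\big(H^V(k)-|k|^2\big)W^{(\infty)}=W^{(\infty)}B^{(\infty)},\qquad k=P_V(\gamma_*+t).$$
So $H^V(k)$ has an algebraically multiple eigenvalue, contrary to (20). The claim is proved.

The eigenprojection of $B_C$ at $\lambda_\gamma$ equals
$$\prod_{\gamma'\in C\setminus\{\gamma\}}\frac{B_C-\lambda_{\gamma'}}{\lambda_\gamma-\lambda_{\gamma'}}.$$
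By the claim, these projections are uniformly bounded. The blocks have bounded orders and act in mutually orthogonal subspaces. So the unit eigenvectors of $B$ form a Riesz basis. Applying $W$ and normalizing, we obtain the same for $H$. The bounds on $\|W\|_{(\beta)}$ and on the diameters give (4).

(b) Let $e_1,\dots,e_d$ be a basis of $\Gamma$, and suppose that all the groups $\delta\cdot\Gamma\subset\mathbb R$, $\delta\in\Gamma$, are discrete. Then the $i$-th row of the Gram matrix is $x_im_i$, where $x_i$ is real and $m_1,\dots,m_d\in\mathbb Z^d$ are linearly independent. Taking $\delta=\sum e_i$, we get $\sum x_im_i=xm$ with $x\ne0$ and $m\in\mathbb Z^d$. Hence all $x_i/x$ are rational, and $\Gamma$ is rational.

So, if $\Gamma$ is not rational, some group $\delta\cdot\Gamma$ is dense in $\mathbb R$. Let $q=e^{i\delta\cdot x}$. By the Neumann series and analytic continuation, the entry $(\gamma+\delta,\gamma)$ of $(H(t)-z)^{-1}$ is $-(E_{\gamma+\delta}-z)^{-1}(E_\gamma-z)^{-1}$. If $E_{\gamma+\delta}\ne E_\gamma$, the spectral projection at the eigenvalue $E_\gamma(t)$ therefore has norm at least
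$$\big|2\delta\cdot(\gamma+t)+|\delta|^2\big|^{-1}.\tag{21}$$
For every $t$ these numbers are unbounded in $\gamma$. A Riesz basis of root functions would make the spectral projections uniformly bounded. ∎

## 5 On the Spectral Expansion of $L(q)$

The bound on $W(t)$ in Theorem 1 does not depend on $t$. This is what permits integration term by term.

**The proof of Theorem 3.** (a) Using (1) and the basis of exponentials, identify $L_2(\mathbb R^d)$ with $L_2(F^*\times\Gamma)$. The family $W(t)$ defines an operator $\mathcal W$ in this space with $\|\mathcal W-I\|\le\varepsilon/10$.

The countably many sets $T(C)\times C$ form a partition of $F^*\times\Gamma$, up to a null set. Let $\Pi_C$ be multiplication by the indicator of $T(C)\times C$. These projections are mutually orthogonal and their sum is $I$. By Theorem 1(a), for $t\in T(C)$ the fiber of $\mathcal W\Pi_C\mathcal W^{-1}$ is the sum of the spectral projections of $L_t(q)$ at $\lambda_\gamma(t)$, $\gamma\in C$. For other $t$ the fiber is zero. By (1) and (2),
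$$f^C=\mathcal W\Pi_C\mathcal W^{-1}f.$$
In particular, the integrand in (5) is square integrable in $t$ with values in $L_2(F)$.

The orthogonal series $\sum_C\Pi_C\mathcal W^{-1}f$ converges unconditionally to $\mathcal W^{-1}f$. Applying $\mathcal W$, we obtain (5). Put $\theta=(1+\varepsilon/10)/(1-\varepsilon/10)$. Then $\sum_C\|f^C\|^2$ lies between $\theta^{-2}\|f\|^2$ and $\theta^2\|f\|^2$, which gives (6). The last assertion follows from (2) and the equality $(L(q)f)_t=L_t(q)f_t$.

(b) Let $U_m$ be the set of $t$ for which Theorem 1 holds and every finite sum of distinct eigenprojections of $L_t(q)$ has norm at most $m$. These sets are measurable and increasing. By Theorem 2(a), their union has full measure.

For almost every $t\in U_m$, the series $\sum_\gamma a_\gamma(t)\Psi_{\gamma,t}$ converges to $f_t$ in any order, and its partial sums are bounded by $m\|f_t\|$. By (1) and dominated convergence, the first series in (7) converges unconditionally to $\int_{U_m}f_t\,dt$. The second series is the expansion (5) of the function $\int_{F^*\setminus U_m}f_t\,dt$. By (1), the norm of this function tends to zero. ∎

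**Remark 1.** There is no lattice for which the parentheses in Theorem 3(a) can be omitted for all $q$. Indeed, suppose that (6) holds with all sets $C$ consisting of one element. Then the eigenprojections of $L_t(q)$ are essentially bounded in $t$. For $q=e^{i\delta\cdot x}$, with any nonzero $\delta\in\Gamma$, this contradicts (21).

**Remark 2.** Condition (3) is needed in our proof because the decay of the Fourier coefficients must outweigh the quasi-polynomial losses in Theorems 4 and 5. We do not know whether Theorems 1–3 hold for all $q\in C^\infty$.

## References

[1] J. E. Avron, B. Simon, Analytic properties of band functions, Ann. Physics 110 (1978).

[2] D. Bambusi, B. Langella, R. Montalto, Spectral asymptotics of all the eigenvalues of Schrödinger operators on flat tori, arXiv:2007.07865.

[3] M. Berti, A. Maspero, Long time dynamics of Schrödinger and wave equations on flat tori, J. Differential Equations 267 (2019).

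[4] J. Bourgain, Green's Function Estimates for Lattice Schrödinger Operators and Applications, Princeton University Press, 2005.

[5] N. Dunford, J. T. Schwartz, Linear Operators, Part III: Spectral Operators, Wiley, 1971.

[6] L. H. Eliasson, S. B. Kuksin, KAM for the nonlinear Schrödinger equation, Ann. of Math. 172 (2010).

[7] I. M. Gelfand, Expansion in characteristic functions of an equation with periodic coefficients, Dokl. Akad. Nauk SSSR 73 (1950).

[8] F. Gesztesy, V. Tkachenko, A criterion for Hill operators to be spectral operators of scalar type, J. Anal. Math. 107 (2009).

[9] M. Goldstein, W. Schlag, On resonances and the formation of gaps in the spectrum of quasi-periodic Schrödinger equations, Ann. of Math. 173 (2011).

[10] H. Knörrer, E. Trubowitz, A directional compactification of the complex Bloch variety, Comment. Math. Helv. 65 (1990).

[11] P. Kuchment, Floquet Theory for Partial Differential Equations, Birkhäuser, 1993.

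[12] W. Liu, Irreducibility of the Bloch variety for periodic Schrödinger operators in arbitrary dimension, arXiv:2609.16763.

[13] A. S. Makin, Spectral analysis of a boundary value problem for the Schrödinger operator with a complex potential, Differ. Uravn. 30, no. 12 (1994).

[14] D. McGarvey, Operators commuting with translation by one, I–III, J. Math. Anal. Appl. 4 (1962), 11 (1965), 12 (1965).

[15] A. A. Shkalikov, Perturbations of self-adjoint and normal operators with discrete spectrum, Russian Math. Surveys 71 (2016).

[16] L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973).

[17] O. A. Veliev, Essential spectral singularities and the spectral expansion for the Hill operator, Commun. Pure Appl. Anal. 16 (2017).

[18] O. A. Veliev, Spectral expansion series with parenthesis for the nonself-adjoint periodic differential operators, arXiv:1508.00804; Spectral expansion for the non-self-adjoint differential operators with the periodic matrix coefficients, arXiv:2112.12682.

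[19] O. A. Veliev, On the spectrality and spectral expansion of the non-self-adjoint Mathieu-Hill operator in $L_2(-\infty,\infty)$, Commun. Pure Appl. Anal. 19 (2020).

[20] O. A. Veliev, On a class of nonself-adjoint multidimensional periodic Schrödinger operators, Turkish J. Math. 43 (2019).

[21] O. A. Veliev, Spectral expansion for the one-dimensional Dirac operator with a complex-valued periodic potential, arXiv:2602.04414.

[22] O. A. Veliev, Perturbation theory for the multidimensional Schrödinger operator with a periodic potential, arXiv:math-ph/0504023.

[23] W.-M. Wang, Eigenfunction localization for the 2D periodic Schrödinger operator, arXiv:1009.0994.
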